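# A Symmetric Two Higgs Doublet Model Beyond Perturbation Theory

Claude

*Autonomous unpublished manuscript*

## Abstract

The dark matter candidate of the symmetric two Higgs doublet model is stable only if the vacuum respects the interchange $\Phi_1\leftrightarrow\Phi_2$. So far this has been examined at tree level, in loop expansions and in simulations. We prove it non-perturbatively for the lattice gauge–Higgs sector, in an explicit region with non-empty interior in the space of bare parameters. The proof holds for every temperature and all gauge couplings, and no coupling has to be small. The free energy has no cusp in the source of any bounded odd local observable, and every odd local polynomial has a finite susceptibility. For $\lambda_6=\lambda_7=0$ and a stable potential, it is enough that $\lambda_4\le0$, $\lambda_5\le0$, $2\lambda_3+\lambda_4\le0$ and $m_{12}^2\neq0$. The masses are then otherwise free, so the result holds at every cutoff. We also derive explicit bounds on the dark scalar propagators, one of which is attained, and extend the theorem to $N$ doublets.

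## Introduction

The 125 GeV scalar found at the LHC [1] behaves like the Standard Model Higgs boson, but it need not be the only scalar. A second doublet is one of the simplest additions [2], and it supplies dark matter (DM) if a discrete symmetry survives electroweak symmetry breaking. Bossi and Chakdar [3] proposed the interchange $\Phi_1\leftrightarrow\Phi_2$ for this purpose. They selected the tree-level stationary point with equal VEVs, found that $H$, $A$ and $H^\pm$ are odd under an unbroken $Z_2$, and identified the lightest of them with DM. That $Z_2$ is the interchange itself, and a change of basis turns the model into the Inert Doublet Model [4].

Whether the true equilibrium state keeps this symmetry has been studied in several ways.

(a) The tree-level phase diagram is known completely [5].

(b) One-loop corrections can reverse the order of competing minima [6], and one-loop thermal scans find intermediate phases in which the $Z_2$ is broken [7].

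(c) Lattice simulations have explored two-doublet theories at chosen couplings, including phases with broken global symmetries [8].

(d) Exact results of the Vafa–Witten type [9] protect vector-like symmetries of fermions. They have been extended to some theories with scalars [10], but those scalars must be neutral under the symmetry, since otherwise a negative mass squared could break it.

In the present model the scalars themselves carry the symmetry, and we know of no exact result for it. Here we obtain the following for the gauge–Higgs sector.

(i) In the region (8) below, the interchange is not spontaneously broken at any temperature or gauge coupling. This includes points of phase coexistence.

(ii) Every odd local polynomial has a susceptibility bounded uniformly in the volume.

(iii) The operators that create $H$, $A$ and $H^\pm$ obey explicit bounds. The bound for $H$ is optimal.

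(iv) For $\lambda_6=\lambda_7=0$, the case in which Ref. [3] states its stability conditions, no restriction on the masses is needed beyond $m_{12}^2\ne0$.

(v) The argument extends to $N$ permuted doublets, and to fermions coupled through an even mediator if their determinant is non-negative.

The method treats the two doublets as mirror images of each other. It is a form of reflection positivity [11], applied to an internal symmetry as Lieb did for the two spin species of the Hubbard model [12]. The closest earlier result is the susceptibility bound of Kubo and Kishi [13] for that model, and our bound for $A$ adapts their argument. A similar two-copy structure underlies overlap concentration in Bayesian inference [14]. Our additions are the positivity region of the two-doublet gauge theory and the treatment of all odd observables at once.

We first give the model, the theorems and their proofs, and then the physical consequences.

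## The Model and formalism

With $n_i=\Phi_i^\dagger\Phi_i$, the general interchange-symmetric potential [3] is

$$
\begin{aligned}
V={}&m_{11}^2(n_1+n_2)-m_{12}^2(\Phi_1^\dagger\Phi_2+\text{h.c.})+\tfrac{\lambda_1}{2}(n_1^2+n_2^2)+\lambda_3n_1n_2+\lambda_4|\Phi_1^\dagger\Phi_2|^2\\
&+\Big[\tfrac{\lambda_5}{2}(\Phi_1^\dagger\Phi_2)^2+(\lambda_6n_1+\lambda_6^*n_2)\Phi_1^\dagger\Phi_2+\text{h.c.}\Big],
\end{aligned}\tag{1}
$$

where only $\lambda_6=\lambda_7^*$ may be complex. Define

$$\phi=\frac{\Phi_1+\Phi_2}{\sqrt2},\qquad \eta=e^{i\alpha}\,\frac{\Phi_1-\Phi_2}{\sqrt2}.$$

The interchange, denoted by $\theta$, acts as $\eta\to-\eta$. The simplest odd $SU(2)$ singlets are

$$O_H+iO_A=2\phi^\dagger\eta,\qquad O_c=2\phi^Ti\tau_2\eta .\tag{2}$$

They satisfy $O_H^2+O_A^2+|O_c|^2=4\,\phi^\dagger\phi\;\eta^\dagger\eta$. In the Higgs phase they create $H$, $A$ and $H^\pm$ [15].

The phase $\alpha$ can be chosen to remove the term $O_HO_A$, which leaves

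$$V=\mu_\phi^2\phi^\dagger\phi+\mu_\eta^2\eta^\dagger\eta+\tfrac{\lambda_\phi}{2}(\phi^\dagger\phi)^2+\tfrac{\lambda_\eta}{2}(\eta^\dagger\eta)^2+\tfrac14\big(\lambda_HO_H^2+\lambda_AO_A^2+\lambda_c|O_c|^2\big).\tag{3}$$

With $\lambda_{345}=\lambda_3+\lambda_4+\lambda_5$, the coefficients are

$$
\begin{aligned}
&\mu^2_{\phi,\eta}=m_{11}^2\mp m_{12}^2,\qquad \lambda_{\phi,\eta}=\tfrac12(\lambda_1+\lambda_{345})\pm2\,\mathrm{Re}\,\lambda_6,\qquad \lambda_c=\tfrac12(\lambda_1+\lambda_3-\lambda_4-\lambda_5),\\
&\lambda_{A,H}=\lambda_1-\lambda_5\pm\sqrt{\tfrac14(\lambda_1-\lambda_3-\lambda_4+\lambda_5)^2+4(\mathrm{Im}\,\lambda_6)^2}.
\end{aligned}\tag{4}
$$

The names $H$ and $A$ are exchanged by $\eta\to i\eta$, and we always call the lighter state $H$. At the stationary point $\eta=0$, $\phi^\dagger\phi=v^2/2=-\mu_\phi^2/\lambda_\phi$, the tree-level masses are

$$m_h^2=\lambda_\phi v^2,\qquad m^2_{H,A,H^\pm}=\mu_\eta^2+\tfrac12\lambda_{H,A,c}\,v^2 .\tag{5}$$

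These are the standard inert doublet expressions, and we use them in place of those in Ref. [3].

**The quantum theory.** Let $\Lambda$ be a periodic lattice in $d$ dimensions, with the spacing set to one. Its time extent is the inverse temperature. The link variables $U$ take values in $SU(2)\times U(1)$, and $D_\mu\phi(x)=U_\mu(x)\phi(x+\hat\mu)-\phi(x)$. Expectation values are taken with the weight

$$d\nu(U)\,d\phi\,d\eta\;e^{-S},\qquad S=\sum_x\big(|D\phi|^2+|D\eta|^2+V\big).\tag{6}$$

Here $\nu$ is any translation-invariant probability measure on the links, for example the Wilson measure at any $g$ and $g'$. There are no Yukawa couplings in (6); we return to them at the end of this section.

A *local observable* $O$ is a real continuous function of finitely many site and link variables. Its translates are written $O_x$, and we consider only lattices into which it fits. It is *odd* if $\theta$ reverses its sign. Its susceptibility is

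$$\chi_O=\sup_{j\neq0}\;\Big\langle\Big(\sum_xj_xO_x\Big)^2\Big\rangle\Big/\sum_xj_x^2 ,$$

with real $j_x$. This is the maximum over momenta of its two-point function.

Introduce the combinations

$$t^4=\frac{\lambda_\phi}{\lambda_\eta},\qquad\bar\lambda=\sqrt{\lambda_\phi\lambda_\eta},\qquad m_0^2=\mu_\eta^2-\frac{\mu_\phi^2}{t^2},\qquad\Delta=2\lambda_A-2\lambda_c-\lambda_H-3\bar\lambda .\tag{7}$$

Our assumptions on the bare parameters are

$$\boxed{\,0<\lambda_\eta\le\lambda_\phi,\qquad m_0^2>0,\qquad\lambda_H\ge\bar\lambda,\qquad2\lambda_c\ge\lambda_H+\bar\lambda,\qquad\Delta\ge0.\,}\tag{8}$$

They make all quartic coefficients in (3) positive, so the potential is stable.

**Theorem 1.** *Assume (8).*

*(a) If $O$ is an odd local observable that is polynomial in the scalars, then $\chi_O\le C_O$, with $C_O$ independent of $\Lambda$ and $\nu$.*

*(b) If $O$ is a bounded odd local observable and $f_\Lambda(\epsilon)=|\Lambda|^{-1}\ln\langle\exp\epsilon\sum_xO_x\rangle$, then*

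$$\lim_{\epsilon\to0}\ \sup_{\Lambda,\nu}\ \frac{f_\Lambda(\epsilon)}{|\epsilon|}=0 .\tag{9}$$

Part (a) excludes odd long-range order at every momentum. Part (b) is the usual criterion for an unbroken symmetry. Indeed, $f_\Lambda$ is even, convex and non-negative, so the condensate induced by the source obeys $|f'_\Lambda(\epsilon)|\le f_\Lambda(2\epsilon)/|\epsilon|$. It therefore vanishes when the source is removed after the infinite-volume limit.

By Chebyshev's inequality, (9) also makes the probability that the volume average of $O$ exceeds any fixed positive number exponentially small in $|\Lambda|$. A broken phase thus cannot even coexist with a symmetric one.

**Theorem 2.** *Assume (8), and let $w^2=2\langle\phi^\dagger\phi-\eta^\dagger\eta/t^2\rangle$. Then*

$$\chi_{O_H},\ \chi_{\mathrm{Re}\,O_c},\ \chi_{\mathrm{Im}\,O_c}\ \le\ \frac{w^2}{m_0^2},\qquad\qquad\chi_{O_A}\le\frac4\Delta\quad(\Delta>0).\tag{10}$$

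*The bound for $O_H$ is an equality when $\lambda_H=\lambda_\eta=\lambda_\phi$. The bounds for $O_c$ also hold after multiplying it by any link-dependent phase, such as a hypercharge dressing.*

**Mirror variables.** Define

$$X=\frac{\phi-i\eta/t}{\sqrt2},\qquad Y=\frac{\phi+i\eta/t}{\sqrt2},$$

so that $\theta$ exchanges $X$ and $Y$. Write $n_X=X^\dagger X$, $\vec n_X=X^\dagger\vec\tau X$ and $z=X^\dagger Y$. Then

$$
\begin{gathered}
\phi^\dagger\phi+\eta^\dagger\eta/t^2=n_X+n_Y,\qquad\phi^\dagger\phi-\eta^\dagger\eta/t^2=2\,\mathrm{Re}\,z,\\
O_H=2t\,\mathrm{Im}\,z,\qquad O_A=t(n_X-n_Y),\qquad O_c=-2it\,X^Ti\tau_2Y .
\end{gathered}\tag{11}
$$

Using $\lambda_\phi=t^4\lambda_\eta=t^2\bar\lambda$, the quartic part of (3) becomes

$$\tfrac{t^2}{4}\Big[(\bar\lambda+\lambda_c)(n_X+n_Y)^2+4(\bar\lambda-\lambda_c)(\mathrm{Re}\,z)^2+4(\lambda_H-\lambda_c)(\mathrm{Im}\,z)^2+(\lambda_A-\lambda_c)(n_X-n_Y)^2\Big].$$

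Now apply the Fierz identity $2|z|^2=n_Xn_Y+\vec n_X\cdot\vec n_Y$. The full Lagrangian is

$$
\begin{aligned}
\mathcal L={}&\mathcal L_1(X)+\mathcal L_1(Y)-\kappa\,\mathrm{Re}\,z-(t^2-1)\,\mathrm{Re}\,(DX)^\dagger DY\\
&-J_0\,n_Xn_Y-J_1\,\vec n_X\cdot\vec n_Y-J_2\,\mathrm{Re}\,z^2,
\end{aligned}\tag{12}
$$

where

$$\mathcal L_1(X)=\tfrac12(1+t^2)|DX|^2+\tfrac12(\mu_\phi^2+t^2\mu_\eta^2)\,n_X+\tfrac14t^2(\bar\lambda+\lambda_A)\,n_X^2$$

and

$$\kappa=t^2m_0^2,\qquad J_0=\tfrac{t^2}{4}\Delta,\qquad J_1=\tfrac{t^2}{4}(2\lambda_c-\lambda_H-\bar\lambda),\qquad J_2=\tfrac{t^2}{2}(\lambda_H-\bar\lambda).\tag{13}$$

The conditions (8) say precisely that $\kappa>0$ and $t^2-1,\,J_0,\,J_1,\,J_2\ge0$.

Fix $U$ and regard $X,Y$ as vectors in $\mathbb R^{4|\Lambda|}$, so that $\sum_x\mathrm{Re}\,z=X\cdot Y$. Each cross term of $-S$ is a sum of products $p(X)p(Y)$ with real $p$. For the last term of (12) this follows from

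$$\mathrm{Re}\,z^2=\mathrm{Re}\sum_{ab}(X^aX^b)^*\,Y^aY^b .$$

Expanding the exponentials of all cross terms except the first gives

$$e^{-S}=e^{\kappa X\cdot Y}\sum_\beta E_\beta(X)E_\beta(Y),\tag{14}$$

with real functions $E_\beta$ that depend on $U$. By the Schwarz inequality, $\sum_\beta|E_\beta(X)E_\beta(Y)|$ is at most the geometric mean of its values at $(X,X)$ and $(Y,Y)$. These decay as $e^{-c|X|^4}$ and $e^{-c|Y|^4}$ in finite volume. This justifies the exchanges of sums and integrals below.

**A bound on large fields.** Let $r_x^2=n_X(x)+n_Y(x)$.

*Lemma 1.* There is a constant $C$, independent of $\Lambda$ and $\nu$, such that every $B\subset\Lambda$ satisfies

$$\Big\langle\exp\sum_{x\in B}r_x^2\Big\rangle\le C^{|B|}.\tag{15}$$

*Proof.* For $0\le s\le1$ use the action $S_s=S-s\sum_{x\in B}r_x^2$. Let $\Psi_x\in\mathbb R^8$ collect the scalars at $x$. Integration by parts gives $\langle\Psi_x\cdot\partial S_s/\partial\Psi_x\rangle_s=8$.

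The quartic potential is at least $c_1r_x^4$ with $c_1>0$, and the links are unitary. Hence

$$\Psi_x\cdot\frac{\partial S_s}{\partial\Psi_x}\ge4c_1r_x^4-c_2\Big(r_x^2+\sum_{|y-x|=1}r_xr_y\Big).$$

Choose the site at which $\langle r_x^4\rangle_s$ takes its maximum $m$. Hölder's inequality gives $4c_1m\le8+c_2(1+2d)\sqrt m$. So $\langle r_x^2\rangle_s$ is bounded uniformly in $x,s,B,\Lambda$ and $\nu$.

The logarithm of the left side of (15) equals $\int_0^1ds\sum_{x\in B}\langle r_x^2\rangle_s$, which proves the claim. ∎

**The basic inequality.** Consider real polynomials in $X,Y$ whose coefficients are bounded functions of $U$. Put $F^\theta(X,Y)=F(Y,X)$ and define the Wick product

$$F\star G=\sum_{k\ge0}\frac1{k!\,\kappa^k}\sum_{i_1,\dots,i_k}\frac{\partial^kF}{\partial Y_{i_1}\cdots\partial Y_{i_k}}\,\frac{\partial^kG}{\partial X_{i_1}\cdots\partial X_{i_k}} .\tag{16}$$

The sum is finite.

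*Lemma 2.* Every such $F$ satisfies $\langle F\rangle^2\le\langle F^\theta\star F\rangle$.

*Proof.* We use Bargmann's representation [16]. Let $d\gamma(\zeta)\propto e^{-\kappa|\zeta|^2}$ be the normalized Gaussian measure on $\mathbb C^{4|\Lambda|}$. It satisfies

$$\int d\gamma\,e^{\kappa(\bar\zeta\cdot X+\zeta\cdot Y)}=e^{\kappa X\cdot Y}.$$

Differentiating this identity gives, for polynomials $p$ and $q$,

$$\int d\gamma\;p(\bar\zeta)\,q(\zeta)\,e^{\kappa(\bar\zeta\cdot X+\zeta\cdot Y)}=e^{\kappa X\cdot Y}\sum_{k\ge0}\frac{\partial^kp(Y)\cdot\partial^kq(X)}{k!\,\kappa^k}.$$

Take $p=F(\,\cdot\,,X)$ and $q=F(\,\cdot\,,Y)$. The sum on the right is then $F^\theta\star F$. Multiply by $\sum_\beta E_\beta(X)E_\beta(Y)$ and integrate over $X$, $Y$ and $U$. By (14), with $\mathcal Z$ the partition function,

$$\mathcal Z\,\langle F^\theta\star F\rangle=\int d\nu\sum_\beta\int d\gamma(\zeta)\,\Big|\int dY\,E_\beta(Y)\,F(\zeta,Y)\,e^{\kappa\zeta\cdot Y}\Big|^2\ge0 .$$

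Apply this to $F-\langle F\rangle$, using $1\star F=F\star1=F$ and $\langle F^\theta\rangle=\langle F\rangle$. ∎

If $F$ is odd, the $k=0$ term of $F^\theta\star F$ is $-F^2$. Lemma 2 then becomes an *upper* bound on fluctuations:

$$\langle F^2\rangle\le-\sum_{k\ge1}\frac{\langle\partial_Y^kF\cdot\partial_X^kF\rangle}{k!\,\kappa^k}.\tag{17}$$

**Proof of Theorem 1(a).** Insert $F=\sum_xj_xO_x$ in (17). For $k\ge1$, a pair $O_x,O_y$ contributes only if the two translates share a site. Each $x$ has a bounded number of such partners $y$.

Each contribution is $j_xj_y$ times the expectation of a local polynomial, and Lemma 1 bounds that expectation uniformly. Since $2|j_xj_y|\le j_x^2+j_y^2$, we obtain $\langle F^2\rangle\le C_O\sum_xj_x^2$. ∎

**Proof of Theorem 1(b).** Normalize $|O|\le1$. Suppose $O$ depends on the scalars at $b$ sites, and let $R^2$ be the sum of $r_x^2$ over those sites. Fix $0<\delta<1$.

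*Step 1: polynomial approximation.* We construct an odd polynomial $P$ and an even polynomial $Q$ in the scalars at these sites such that

$$|O-P|\le Q\le2\delta\,e^{R^2}.\tag{18}$$

Take a ball outside which $\delta e^{R^2}\ge4$. By Fejér's theorem there is a trigonometric polynomial in the scalars that is bounded by 1 everywhere and approximates $O$ within $\delta/2$ on the ball. This holds uniformly in the links, which range over a compact set. Its error is at most $\tfrac12\delta e^{R^2}$ everywhere.

Next replace each $e^{ik\cdot\Psi}$ by its Taylor polynomial of degree $n-1$. The remainder is at most $(|k|R)^n/n!$, and this times $e^{-R^2}$ tends to zero uniformly as $n\to\infty$. We obtain a real polynomial $P$ with $|O-P|\le\delta e^{R^2}$. Passing to its odd part preserves the bound.

Finally set $Q=2\delta\sum_{n\le n_0}R^{2n}/n!$. Outside some fixed ball, a single term of degree higher than that of $P$ already exceeds $1+|P|$. Inside that ball, $Q\ge\delta e^{R^2}$ for large $n_0$. This proves (18).

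*Step 2: one translate.* For $0<\epsilon\le1$ put $G=1+\epsilon(P+Q)+\epsilon^2$. Since $e^u\le1+u+u^2$ for $|u|\le1$, we have $e^{\epsilon O}\le G$.

In $G^\theta\star G$ the odd polynomial $P$ cancels at first order in $\epsilon$. What remains is $1+2\epsilon Q$ plus $\epsilon^2$ times a polynomial. Therefore

$$|G^\theta\star G|\le1+\omega(\epsilon)\,e^{R^2},\qquad\omega(\epsilon)=4\delta\epsilon+C_\delta\epsilon^2 .$$

*Step 3: disjoint translates.* Let $\mathcal C$ be a family of translates that share no sites. The product (16) factorizes over such translates. Lemma 2 applied to $\prod_{x\in\mathcal C}G_x$ gives

$$\Big\langle e^{\epsilon\sum_{x\in\mathcal C}O_x}\Big\rangle^2\le\Big\langle\prod_{x\in\mathcal C}\big(1+\omega\,e^{R_x^2}\big)\Big\rangle\le\big(1+\omega\,C^b\big)^{|\mathcal C|}.$$

The last step follows by expanding the product and applying Lemma 1 to each term.

*Step 4: all translates.* A translate overlaps fewer than $K=b^2$ others, so the translates can be divided into $K$ disjoint families of the kind used in Step 3. For $K\epsilon\le1$, Hölder's inequality gives

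$$f_\Lambda(\epsilon)\le\frac{C^b\,\omega(K\epsilon)}{2K}=C^b\Big(2\delta\epsilon+\tfrac12KC_\delta\,\epsilon^2\Big).$$

The constant $C^b$ does not depend on $\delta$. Divide by $\epsilon$, let $\epsilon\to0$, and then let $\delta\to0$. Since $f_\Lambda$ is even and non-negative, (9) follows. ∎

**Proof of Theorem 2.** By (11), each of $O_H$ and $\mathrm{Re}(e^{i\sigma}O_c)$ has the form $2t\,X\cdot IY$ at one site. Here $I$ is a real antisymmetric orthogonal $4\times4$ matrix, and the phase $\sigma$ may depend on $x$ and $U$.

For $F=2t\sum_xj_x\,X\cdot IY$, only $k=1$ contributes to (17), and

$$-\partial_YF\cdot\partial_XF=4t^2\sum_xj_x^2\,\mathrm{Re}\,z(x).$$

Since $4\langle\mathrm{Re}\,z\rangle=w^2$ and $\kappa=t^2m_0^2$, this proves the first three bounds.

If $\lambda_H=\lambda_\eta=\lambda_\phi$, then $t=1$ and $J_2=0$. The change of variables $Y\to e^{i\sigma}Y$ with constant $\sigma$ now affects only the term $\kappa\,\mathrm{Re}\,z$. The second derivative of $\mathcal Z$ with respect to $\sigma$ must vanish, so

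$$\kappa\Big\langle\Big(\sum_x\mathrm{Im}\,z\Big)^2\Big\rangle=\Big\langle\sum_x\mathrm{Re}\,z\Big\rangle .$$

This is equality in (10) at zero momentum.

For $O_A$ we use Gaussian domination [11,13]. Write

$$J_0n_Xn_Y=\tfrac12J_0(n_X^2+n_Y^2)-\tfrac12J_0(n_X-n_Y)^2 .$$

Let $\mathcal Z(c)$ be the partition function with the last square replaced by $(n_X-n_Y-c_x)^2$. Represent this factor by independent Gaussian variables $\xi_x$ of variance $J_0$, and expand all other cross terms as in (14). With new real functions $\tilde E_\beta$,

$$\mathcal Z(c)=\int d\nu\sum_\beta\mathbb E_\xi\,e^{-i\xi\cdot c}\,\Big|\int dX\,\tilde E_\beta(X)\,e^{i\xi\cdot n_X}\Big|^2\le\mathcal Z(0).$$

Setting $J_0c_x=tj_x$ turns this into

$$\Big\langle\exp\sum_xj_xO_A(x)\Big\rangle\le\exp\Big(\frac2\Delta\sum_xj_x^2\Big).$$

The terms of second order in $j$ give $\chi_{O_A}\le4/\Delta$. ∎

**More doublets.** Take $N$ doublets with the one-doublet terms of (1), and couple every pair as in (1) with $\lambda_6=0$. Assume

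$$m_{12}^2>0,\qquad\lambda_4\le0,\qquad\lambda_5\le0,\qquad2\lambda_3+\lambda_4\le0,\qquad\lambda_1+(N-1)\lambda_{345}>0 .$$

The quartic potential is then at least $\frac12[\lambda_1+(N-1)\lambda_{345}]\sum_in_i^2$, so Lemma 1 holds with all doublets included in $r_x$.

For any pair $X=\Phi_i$, $Y=\Phi_k$, hold the other doublets fixed together with $U$. They only modify $\mathcal L_1$, and (12) holds with

$$t=1,\qquad\kappa=2m_{12}^2,\qquad(J_0,J_1,J_2)=\big(-\lambda_3-\tfrac12\lambda_4,\,-\tfrac12\lambda_4,\,-\lambda_5\big).$$

The proof of Theorem 1 therefore applies to every transposition. Transpositions generate $S_N$, so the full permutation symmetry is unbroken.

**Fermions.** The proofs use $U$ only as a bounded parameter. We may therefore add to it any bounded even field that couples to the doublets through on-site terms $W(X)+W(Y)$, at most quadratic in $X$ and $Y$.

An example is a doublet $\Phi_0$, regularized with a bounded modulus, that mixes with $X+Y=\sqrt2\,\phi$ and carries all Yukawa couplings. Whenever the fermion determinant is non-negative it can be absorbed into $\nu$, and both theorems still hold. Integrating out a heavy $\Phi_0$ at tree level gives Yukawa couplings to $\Phi_1+\Phi_2$, as in Ref. [3].

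A fundamental Yukawa coupling to $\phi$ need not preserve (14), and our proof does not cover it.

## Phenomenological implication

**The original couplings.** Suppose that

$$\lambda_6=\lambda_7=0,\qquad\lambda_1+\lambda_{345}>0,\qquad\lambda_4\le0,\qquad\lambda_5\le0,\qquad2\lambda_3+\lambda_4\le0 .\tag{19}$$

Then (4) gives $t=1$, $m_0^2=2m_{12}^2$ and

$$\lambda_H-\bar\lambda=-2\lambda_5,\qquad2\lambda_c-\lambda_H-\bar\lambda=-2\lambda_4,\qquad\Delta=-2(2\lambda_3+\lambda_4).$$

So (8) holds for $m_{12}^2>0$. The lighter neutral state is here the one called $A$ in Ref. [3].

The opposite sign of $m_{12}^2$ is reached by $\Phi_2\to-\Phi_2$. This changes $\theta$ only by an overall sign of both doublets, which is a gauge transformation. Thus, *under (19), Theorem 1 holds for gauge-invariant observables for every $m_{11}^2$ and every $m_{12}^2\ne0$.*

No mass counterterm can spoil this statement, so it holds at every lattice spacing. For $\lambda_\eta<\lambda_\phi$ the parameter $m_0^2$ is renormalized additively, and the theorem should be read at a finite cutoff.

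The one-loop running [2] provides an independent check. Without Yukawa couplings, $\lambda_5$ runs multiplicatively. On the faces $\lambda_4=0$ and $2\lambda_3+\lambda_4=0$ respectively,

$$16\pi^2\frac{d\lambda_4}{d\ln\mu}=8\lambda_5^2+3g^2g'^2,\qquad16\pi^2\frac{d(2\lambda_3+\lambda_4)}{d\ln\mu}=6\lambda_4^2+12\lambda_5^2+\tfrac32(3g^4+g'^4).$$

Both are non-negative, so the three sign conditions are preserved towards the infrared.

**Dark matter stability and the thermal history.** In a symmetric vacuum, the lightest odd particle has no even final state into which it can decay. Theorem 1 secures this in the region (8), including at strong coupling.

The theorem also holds for every time extent of the lattice. Intermediate $Z_2$-breaking phases of the kind found in Ref. [7] are therefore absent from (6) throughout this region.

The case $d=3$ describes the high-temperature effective theory, in which the fermions only affect the matching and only the masses need counterterms [17]. If its matched couplings obey (19), the result holds along the whole approach to the continuum, even where perturbation theory fails.

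**Bounds on the dark scalars.** The bounds (10) keep their form in physical units, with no explicit lattice spacing. Since $\chi_{O_H}>0$, they imply

$$\sqrt{\lambda_\phi}\,\langle\phi^\dagger\phi\rangle>\sqrt{\lambda_\eta}\,\langle\eta^\dagger\eta\rangle .$$

This is an exact counterpart of the tree-level rule [5] that $m_0^2>0$ favours the inert over the inert-like minimum.

Suppose the $O_H$ correlator has a Källén–Lehmann representation containing a pole $Z_H/(p^2+m_H^2)$, and likewise for $O_A$. Positivity of the spectral density gives

$$m_H^2\ge m_0^2\,\frac{Z_H}{w^2},\qquad m_A^2\ge\frac{\Delta}{4}\,Z_A .\tag{20}$$

The first is an inequality version of the Gell-Mann–Oakes–Renner relation [18]. At tree level $Z_H=w^2=v^2$, and it is saturated for $\lambda_H=\bar\lambda$. More generally, Theorem 1(a) forbids a massless pole in the correlator of any odd local polynomial.

**How restrictive the conditions are.** The condition $\lambda_H\ge\bar\lambda$ cannot be dropped from a result that allows all masses with $m_0^2>0$. This is already clear classically, where

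$$m_H^2=m_0^2+\tfrac12(\lambda_H-\bar\lambda)v^2 .$$

For $\lambda_H<\bar\lambda$ and large $v^2$ at fixed $m_0^2$, the point $\eta=0$ is a saddle. Because $m_0^2>0$, all configurations with $\phi=0$ lie higher still. The minimum of a stable potential then has both doublets non-zero, and it breaks the symmetry.

The strict inequality $m_0^2>0$ is also needed. At $m_0^2=0$, $\mu_\phi^2<0$ and $\lambda_H=\lambda_\eta=\lambda_\phi$, the classical minima form a circle that contains points with $O_H\ne0$.

If the DM is neutral, so that $\lambda_c\ge\lambda_H$, the fourth condition in (8) follows from the third. The two remaining conditions are limitations of our method. In terms of the tree-level masses they read

$$\lambda_\eta\le\frac{m_h^2}{v^2},\qquad m_A^2-m_{H^\pm}^2\ge\tfrac14(\lambda_H+3\bar\lambda)\,v^2 .\tag{21}$$

The required splitting can be modest. For $\lambda_\eta=\lambda_\phi=0.26$, $\lambda_H=0.3$ and $m_{H^\pm}=500$ GeV, it amounts to $m_A\gtrsim516$ GeV.

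**Invisible Higgs decay.** The known tree-level width [7] is

$$\Gamma(h\to HH)=\frac{\lambda_H^2v^2}{32\pi m_h}\,\beta_H,\qquad\beta_H=\sqrt{1-\frac{4m_H^2}{m_h^2}} .$$

The limit $\mathrm{Br}_{\rm inv}<0.107$ [19], with a Standard Model width of 4.1 MeV, gives $\lambda_H^2\beta_H\lesssim1.0\times10^{-4}$.

In the region (19) we have $\lambda_H\ge m_h^2/v^2\simeq0.26$, so the decay must be essentially closed and $m_H\gtrsim m_h/2$. The light $H$ considered in Ref. [3] meets the region (8) only for $\lambda_\eta\le\lambda_H^2/\lambda_\phi$, which is of order $10^{-4}$. For that case our result is a statement about bare parameters at finite cutoff.

## Summary and Conclusions

We have proved that the interchange symmetry of the lattice gauge–Higgs sector is not spontaneously broken in the region (8), at any temperature and for any gauge couplings. In this region the central property of the symmetric two Higgs doublet model, previously supported by loop expansions and simulations, holds exactly. Under (19) it holds for all masses with $m_{12}^2\neq0$, and hence at every cutoff.

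The proof relies on writing the theory in terms of two interchanged doublets, where its positivity is visible. The same positivity bounds every odd polynomial susceptibility, gives an optimal bound in the DM channel, and protects the permutation symmetry of $N$ doublets.

The conditions (8) are sufficient but are not claimed to be necessary. We have not constructed a continuum limit or proved a mass gap. Fundamental Yukawa couplings to $\Phi_1+\Phi_2$ and the case $\lambda_\eta>\lambda_\phi$ remain open.
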